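# The Lattice Structure of Connection Preserving Deformations for Reductive Groups and Arbitrary Slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connection preserving deformations of non-resonant linear $q$-difference systems with values in a complex reductive group, allowing arbitrary, possibly fractional, slopes at $0$ and $\infty$. They are indexed by a group built from two centralizers in the extended affine Weyl group, and this group contains a lattice of finite index and explicit rank. Each of its elements is realized by an essentially unique rational gauge transformation and defines a birational map. Degrees grow at most quadratically along the lattice. Ormerod's six lattices for the $q$-Painlevé equations are special cases. We deduce that his linear problems for $q$-$\mathrm P_{\rm III}$ to $q$-$\mathrm P_{\rm VI}$ cannot lift all Bäcklund transformations.

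*Key words:* $q$-Painlevé; Lax pairs; Schlesinger transformations; loop groups; algebraic entropy

*Mathematics Subject Classification:* 39A13; 34M55; 22E67

## 1 Introduction and outline

One sign of the integrability of a $q$-Painlevé equation is that it expresses the compatibility of two linear equations,
$$Y(qx)=A(x)Y(x),\qquad \tilde Y(x)=R(x)Y(x),\tag{1.1}$$
with $A$ and $R$ rational in $x$. Jimbo and Sakai [15] obtained $q$-$\mathrm P_{\rm VI}$ in this way, by requiring that Birkhoff's connection matrix be preserved. The second equation makes sense even when the formal solutions diverge. As in [21, 22], we call it a connection preserving deformation, or Schlesinger transformation, whenever the new coefficient matrix lies in the same family as $A$.

Ormerod [21] studied all shifts of the characteristic data at once. For six families of quadratic $2\times2$ matrices, due to Jimbo and Sakai and to Murata [20], he computed generators of lattices of ranks $3,3,4,5,6,7$ and related them to translational Bäcklund transformations. He asked whether the other Bäcklund transformations arise in the same way. He also noted that no known family has a determinant of degree five.

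Much more is now known for $\mathrm{GL}_N$. Borodin [5] constructed a birational lattice action for regular additive systems, and Arinkin and Borodin [1] interpreted such actions as modifications of bundles. Ormerod and Rains [22] gave the version for regular $q$-difference systems, and systems of degree one are treated in detail in [17, 18]. Rains [23] handles general singularities through noncommutative surfaces and proves subexponential degree growth in many cases. Newton polygons also give groups of cluster transformations [7, 8, 9], with non-autonomous versions [3]. For other structure groups, local classification results appear in [2] and moduli spaces of $q$-connections in [6]. We know of no existence or classification theorem for their Schlesinger transformations.

The aim of this article is to prove such a theorem for every connected reductive group and all slopes. We show that:

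- the rational gauge transformations preserving a family are indexed by an explicit group $\Gamma$, and there are no others;
- every element of $\Gamma$ defines a birational map, unless the system is monomial on some simple factor;
- the degrees of these maps are at most quadratic on a lattice of finite index in $\Gamma$.

The main difficulty is existence. A modification of the trivial bundle need not be trivial, and the usual reduction to steps that move one eigenvector is unavailable for a group such as $E_8$. We show instead that systems on non-trivial bundles form families of strictly smaller dimension.

Several ideas are borrowed. The use of modifications follows [1]. Our local result is a $q$-analogue of results on affine Deligne–Lusztig varieties by Görtz, Haines, Kottwitz and Reuman [10] and by He [12]. A residue argument similar to ours is used for continuous isomonodromy in [4]. Finding $R$ by linear algebra from formal solutions goes back to Jimbo and Miwa [14]. For $\mathrm{GL}_N$ our existence statement overlaps with the works above, and [23] allows repeated exponents, which we do not.

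The outline is as follows. Section 2 introduces the linear problems. Section 3 states and proves the two main theorems. Section 4 applies them to the $q$-Painlevé equations and to some larger systems, and Section 5 discusses what remains open.

## 2 $q$-linear systems and affine Weyl groups

Fix $q\in\mathbb C^*$, not a root of unity. Let $G$ be a connected reductive group over $\mathbb C$, of rank $r$ and with centre of dimension $c$. Fix opposite Borel subgroups $B,B^-$ meeting in a torus $T$. Let $X$ be the cocharacter lattice of $T$, and let $2\rho$ be the sum of the positive roots. We put $g=R^{-1}$ and write
$$\sigma f(x)=f(qx),\qquad A^g=\sigma(g)^{-1}Ag .$$

For $p\in\mathbb P^1$, let $K_p\supset O_p$ be the field of formal Laurent series at $p$ and its ring of integers. Let $I_0\subset G(O_0)$ and $I_\infty\subset G(O_\infty)$ be the preimages of $B$ and $B^-$, with pro-unipotent radicals $I_0^+$ and $I_\infty^+$. Put $P_p=I_p$ for $p=0,\infty$, and $P_p=G(O_p)$ otherwise.

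The extended affine Weyl group is $\widetilde W=X\rtimes W$. It has a length function $\ell$ and a homomorphism $\kappa$ to $\pi_1(G)$, the quotient of $X$ by the coroot lattice. We write translations as $x^\lambda$ and choose lifts $\dot w\in G(\mathbb C[x^{\pm1}])$. An affine root $(\alpha,k)$ has root space $x^k\mathfrak g_\alpha$, and is positive if this space lies in $\operatorname{Lie}I_0$.

The *relative position* of $gP_p$ and $g'P_p$ is the double coset of $g^{-1}g'$. It is an element of $\widetilde W$ for $p=0,\infty$, and a dominant coweight otherwise.

### 2.1 Characteristic data at $0$ and $\infty$

An element $w\in\widetilde W$ is *straight* if $\ell(w^k)=k\ell(w)$ for all $k\ge1$. If $e$ is the order of its image in $W$, then $w^e=x^{e\nu}$. The vector $\nu=\nu(w)$ records the slopes. All translations are straight, and every vector of slopes occurring in $\widetilde W$ is, up to $W$, that of a straight element [12]. For $\mathrm{GL}_N$ this gives every Newton polygon with integral break points.

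Let $w$ be straight, let $I$ be $I_0$ or $I_\infty$, and let $K$ be the corresponding field. Let $M\supset T$ be the Levi subgroup centralizing $\nu$, and put $I_M=I\cap M(K)$.

Every $A\in I\dot wI$ lies in $I^+bI^+$ for a unique $b\in\dot wT$, which we call its *leading term*. Replacing $A$ by $A^g$ with $g\in I$ conjugates $b$ by an element of $T$. The $T$-conjugacy class $\chi(A)$ of $b$ is the characteristic datum. These classes form a torsor under a torus of dimension $\dim\mathfrak t^w$.

We call $b$, and also $A$, *non-resonant* if
$$\vartheta=\operatorname{Ad}(b)^{-1}\circ\sigma$$
has no non-zero fixed vector in the span of the affine root spaces of $M$. For $w=1$ this is Birkhoff's condition $\alpha(b)\notin q^{\mathbb Z}$ for all roots $\alpha$. If $M=T$ the condition is empty.

**Lemma 2.1.** *The element $\dot w$ lies in $M(K)$ and normalizes $I_M$. The resonant elements of $\dot wT$ form a countable union of proper closed subsets.*

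*Proof.* Since $w$ commutes with $x^{e\nu}$, its finite part fixes $\nu$, so $\dot w\in M(K)$. Lengths add in $w^{e-1}\cdot w$, so a positive affine root made negative by $w$ is also made negative by $w^e$. But $w^e$ fixes the affine roots of $M$. Hence $w$ preserves their signs, which proves the first claim.

Choose $\dot w$ to permute a Chevalley basis up to sign, and write $b=\dot wt$. Consider a $w$-orbit of affine roots of $M$, with $s$ elements and sum $(\alpha_*,k_*)$. On its root spaces, $\vartheta^s$ is the scalar $\pm q^{k_*}\alpha_*(t)^{-1}$. If $\alpha_*\neq0$, this equals $1$ only on a proper closed subset. If $\alpha_*=0$, then $k_*\ne0$, because the roots in the orbit have the same sign, and the scalar is never $1$. ∎

### 2.2 The associated linear problems

Fix straight elements $w_0,w_\infty$ and non-zero dominant coweights $\mu_1,\dots,\mu_m$, where $m\ge0$, such that
$$\kappa(w_0)+\sum_j\mu_j=\kappa(w_\infty)\quad\text{in }\pi_1(G).\tag{2.1}$$
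A tuple $a\in(\mathbb C^*)^m$ is *admissible* if $a_i/a_j\notin q^{\mathbb Z}$ for $i\ne j$. For such $a$, let $\mathcal M(a)$ be the set of $A\in G(\mathbb C(x))$ with
$$A\in I_0\dot w_0I_0,\qquad A\in I_\infty\dot w_\infty I_\infty,\qquad A\in P_{a_j}(x-a_j)^{\mu_j}P_{a_j},$$
and $A\in P_p$ at all other points. We call $A$ non-resonant if it is so at both $0$ and $\infty$, and we write $\chi=(\chi_0,\chi_\infty)$. The torus $T$ acts on $\mathcal M(a)$ by conjugation, and $\mathcal M(a)/T$ denotes the birational quotient. Put
$$d=\ell(w_0)+\ell(w_\infty)+\sum_j\langle2\rho,\mu_j\rangle,\qquad r_0=\dim\mathfrak t^{w_0},\qquad r_\infty=\dim\mathfrak t^{w_\infty}.$$

We assume throughout that the family is *non-degenerate*: on each simple factor of $\mathfrak g$, at least one of $\nu(w_0),\nu(w_\infty),\mu_1,\dots,\mu_m$ has a non-zero component. If this fails for some factor, the image of every $A$ in the corresponding adjoint group lies in $\dot w_0T$. So we exclude only systems that are monomial on a factor.

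### 2.3 Level structures

A *level structure* is a family $E=(E_p)_{p\in\mathbb P^1}$ with $E_p\in G(K_p)/P_p$ and $E_p=P_p$ for almost all $p$. Equivalently, it is a rationally trivialized $G$-bundle with flags at $0$ and $\infty$. The group $G(\mathbb C(x))$ acts by left multiplication, and $\sigma$ acts by $(\sigma E)_p=\sigma(E_{qp})$.

Let $\kappa_p:G(K_p)\to\pi_1(G)$ be the homomorphism that is trivial on $P_p$ and sends the $\lambda$-th power of a local parameter to $\lambda$. Both actions preserve $\deg E=\sum_p\kappa_p(E_p)$.

For $v\in\widetilde W$, let $E^v$ have component $\dot vI_0$ at $0$ and $P_p$ elsewhere. Then $\sigma E^v=E^v$ and $\deg E^v=\kappa(v)$. We use the Birkhoff–Grothendieck theorem in the following form [11, 13].

> **(B)** Every level structure is $G(\mathbb C(x))$-equivalent to exactly one $E^v$. The stabilizer of $E^v$ is $T\ltimes U_v$, where $U_v$ is unipotent and its Lie algebra is spanned by the $\ell(v)$ affine root spaces in $\operatorname{Ad}(\dot v)\operatorname{Lie}I_0\cap\operatorname{Lie}I_\infty$. The structures equivalent to $E^1$ form an open substack of the moduli stack.

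Note that $\kappa(v)=0$ and $\ell(v)=0$ together force $v=1$.

Let $H_a(E)$ be the set of level structures whose position relative to $E$ is $w_0$ at $0$, $w_\infty$ at $\infty$, $\mu_j$ at $a_j$, and trivial elsewhere. It is a product of orbits of the stabilizers of the $E_p$, and is a smooth irreducible rational variety of dimension $d$. By (2.1), its members have the same degree as $E$.

We say that a pair $(A,E)$ has *type* $a$ if $AE\in H_a(\sigma E)$. Thus $(A,gE)$ has type $a$ exactly when $(A^g,E)$ does. Non-resonance of a pair is defined by trivializing $E_0$ and $E_\infty$.

Let $\mathcal M_v(a)$ be the set of $A$ such that $(A,E^v)$ has type $a$, so that $\mathcal M_1(a)=\mathcal M(a)$. In a faithful representation, the poles of such $A$ and $A^{-1}$ have fixed positions and bounded orders, so $\mathcal M_v(a)$ is a variety. By (B), the non-empty fibres of
$$\mathcal M_v(a)\to H_a(E^v),\qquad A\mapsto AE^v\tag{2.2}$$
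have dimension $r+\ell(v)$.

## 3 Connection preserving deformations

Let $Z(w)$ be the centralizer of $w$ in $\widetilde W$, and define
$$\Gamma=\Big\{(z_0,z_\infty,n)\in Z(w_0)\times Z(w_\infty)\times\mathbb Z^m:\ \kappa(z_0)+\sum_jn_j\mu_j=\kappa(z_\infty)\Big\}.$$
Let $\Lambda\subset\Gamma$ be the subgroup in which $z_0$ and $z_\infty$ are translations. Write $q^na=(q^{n_j}a_j)_j$. We say that $g\in G(\mathbb C(x))$ *realizes* $\gamma=(z_0,z_\infty,n)$ at $A\in\mathcal M(a)$ if
$$g\in I_0\dot z_0I_0,\qquad g\in I_\infty\dot z_\infty I_\infty,\qquad A^g\in\mathcal M(q^na).$$

**Theorem 3.1.** *Let $a$ be admissible.*

*(a) The variety $\mathcal M(a)$ is non-empty, smooth, irreducible and rational, of dimension $d+r$. The general non-empty fibre of $\chi$ on $\mathcal M(a)/T$ has dimension*
$$d-r_0-r_\infty+2c.\tag{3.1}$$

*(b) Let $A\in\mathcal M(a)$ be non-resonant, and let $g\in G(\mathbb C(x))$ satisfy $A^g\in\mathcal M(a')$ for some admissible $a'$. After renumbering points $a'_j$ that have equal $\mu_j$, the matrix $g$ realizes a unique $\gamma\in\Gamma$. Moreover, $\gamma$ determines $g$ up to right multiplication by $T$.*

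*(c) Every $\gamma\in\Gamma$ is realized at all non-resonant points of a dense open subset of $\mathcal M(a)$. The resulting maps*
$$T_\gamma:\mathcal M(a)/T\dashrightarrow\mathcal M(q^na)/T,\qquad A\mapsto A^g,$$
*are birational and satisfy $T_{\gamma'}\circ T_\gamma=T_{\gamma\gamma'}$.*

*(d) The group $\Lambda$ is a lattice of rank $r_0+r_\infty+m-c$ and has finite index in $\Gamma$. Its element $(x^{\lambda_0},x^{\lambda_\infty},n)$ acts on the characteristic data by*
$$(\chi_0,\chi_\infty,a)\mapsto(q^{-\lambda_0}\chi_0,\ q^{-\lambda_\infty}\chi_\infty,\ q^na).$$

Thus each $T_\gamma$ has the Lax pair (1.1), and (3.1) is the order of the resulting nonlinear equation.

To measure degrees, fix a faithful representation $V$ of $G$ and a norm on $\Lambda\otimes\mathbb R$. Write the function field of $\mathcal M(a)$ as $\mathbb F=\mathbb C(y_1,\dots,y_{d+r})$. For a finite tuple $f$ in $\mathbb F$, let $h(f)$ be the least bound for the degrees of its numerators and a common denominator. For a matrix over $\mathbb F(x)$ with a denominator in $\mathbb C[x]$, let $h$ be that of the coefficients of its numerator.

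**Theorem 3.2.** *Let $A$ be the generic point of $\mathcal M(a)$. There is a constant $C$ such that, for every $\gamma\in\Lambda$, the orbit $T_\gamma(A)$ has a representative $A^g$ over $\mathbb F$ with*
$$h(A^g)\le C(1+|\gamma|^2).$$
*In particular, every lattice direction has zero algebraic entropy.*

The exponent $2$ cannot be lowered in general, since the $q$-Painlevé equations have quadratic degree growth [26].

### 3.1 The local problem

We use the notation of Section 2.1 and work at $0$. The point $\infty$ is treated by inverting $x$ and $q$. This subsection and the next are valid over any algebraically closed field containing $\mathbb C$.

**Proposition 3.3.** *Let $A\in I\dot wI$ have non-resonant leading term $b$. There is a unique $\hat g\in I^+$ with $A^{\hat g}=b$. The cosets $gI$ with $A^g\in I\dot wI$ are exactly the cosets $\hat g\dot zI$ with $z\in Z(w)$, and each such $A^g$ is non-resonant.*

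*Proof.* *Step 1: every $A\in I\dot wI$ satisfies $A^g\in\dot wI_M$ for some $g\in I^+$.*

The bijection $F(C)=\sigma^{-1}(AC)$ of $G(K)/I$ preserves relative positions. Consecutive terms of the sequence $C_k=F^k(I)$, $k\in\mathbb Z$, are therefore in position $w$. Since lengths add, $C_{-s}$ and $C_s$ are in position $w^{2s}$, and they determine the terms between them. The group $G(K)$ is transitive on pairs in a given position. Hence
$$S_s=\{g:\ g\dot w^kI=C_k\text{ for }|k|\le s\}\subset I$$
is non-empty. It is a coset of $J_s=\bigcap_{|k|\le s}\dot w^kI\dot w^{-k}$.

The $S_s$ are nested, and each $J_s$ contains a congruence subgroup. In each finite-dimensional congruence quotient of $I$, their images form a descending chain of closed sets, which stabilizes. The stable images form a surjective inverse system, so there is an element $g\in\bigcap_sS_s$.

For this $g$ we have $A^g\dot w^kI=\dot w^{k+1}I$ for all $k$, so $\dot w^{-1}A^g\in\bigcap_sJ_s$. This intersection contains $I_M$ by Lemma 2.1. It equals $I_M$, because an element whose conjugates by all $x^{ke\nu}$ are integral commutes with $\nu$. Multiplying $g$ on the right by an element of $T$ puts it in $I^+$.

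*Step 2: if $A$ and $A^g$ both lie in $\dot wI_M$, then $g\in M(K)$.*

Iterating $\sigma(g)A^g=Ag$ a total of $e$ times gives
$$x^{-e\nu}\sigma^e(g)x^{e\nu}=i\,g\,i',\qquad i,i'\in I_M.$$
Decompose $V$ into weight spaces of $e\nu$, and write $g$ in blocks. On the right, each block has the same valuation as in $g$. On the left, each off-diagonal block has its valuation shifted by a non-zero integer. So the off-diagonal blocks vanish.

*Step 3: the normal form.*

Let $\vartheta(u)=b^{-1}\sigma(u)b$ act on the pro-unipotent radical $I_M^+$ of $I_M$. It preserves the Moy–Prasad filtration [19] at the barycentre of the alcove of $M$. The graded pieces are finite sums of affine root spaces of $M$ and of spaces $x^k\mathfrak t$ with $k>0$. On $x^k\mathfrak t$, the eigenvalues of $\vartheta$ are $q^k$ times roots of unity. Together with non-resonance, this shows that $\vartheta-1$ is invertible on every graded piece. By successive approximation, the map
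$$\mathcal L(u)=\vartheta(u)u^{-1}$$
is bijective on $I_M^+$ and on each closed $\vartheta$-stable subgroup.

By Step 1 we may take $A=bu$ with $u\in I_M^+$. For $g\in I_M^+$, the equation $A^g=b$ reads $\mathcal L(g)=u$. This gives the existence of $\hat g$. Step 2 and the injectivity of $\mathcal L$ give uniqueness.

*Step 4: the cosets.*

We may take $A=b$. Suppose $b^g\in I\dot wI$. By Step 1 we can change $g$ within $gI$ so that $b^g\in\dot wI_M$. Then $g\in M(K)$ by Step 2. By the Bruhat decomposition of $M(K)$, we may take $g=u\dot z$ with $u\in I_M^+$. We then have
$$bu\dot z\in\sigma(u)\sigma(\dot z)\dot wI_M.$$
Comparing double cosets gives $wz=zw$, and the relation becomes $u\dot zI_M=\vartheta(u)\dot zI_M$.

Hence $\mathcal L(u^{-1})$ lies in $J=I_M^+\cap\dot zI_M\dot z^{-1}$. This group is $\vartheta$-stable, since $z$ commutes with $w$. Step 3 gives $u\in J$, so $gI=\dot zI$.

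Conversely, if $z\in Z(w)$, then $b^{\dot z}\in\dot wT$. The finite part of $z$ fixes $\nu$, so $\dot z$ permutes the affine root spaces of $M$. It also conjugates the operators $\vartheta$ of $b$ and $b^{\dot z}$ into each other. Hence $b^{\dot z}$ is non-resonant. ∎

### 3.2 Modifications of level structures

**Proposition 3.4.** *Let $(A,E)$ be non-resonant of type $a$, and let $\gamma=(z_0,z_\infty,n)\in Z(w_0)\times Z(w_\infty)\times\mathbb Z^m$. There is a unique level structure $E[\gamma]$, in positions $z_0$ and $z_\infty$ relative to $E$ at $0$ and $\infty$, such that $(A,E[\gamma])$ has type $q^na$. This pair is non-resonant, $E[\gamma][\gamma']=E[\gamma\gamma']$, and*
$$\deg E[\gamma]-\deg E=\kappa(z_0)+\sum_jn_j\mu_j-\kappa(z_\infty).\tag{3.2}$$
*Every $E'$ for which $(A,E')$ has an admissible type is of this form, after renumbering points with equal $\mu_j$.*

*Proof.* The conditions at $0$, at $\infty$ and on the individual orbits $q^{\mathbb Z}p\subset\mathbb C^*$ are independent. Proposition 3.3 deals with the first two.

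On an orbit, identify the spaces $G(K_{q^kp})/P_{q^kp}$ with one another by the maps $C\mapsto\sigma^{-1}(AC)$. A level structure then becomes a sequence $(C_k)_{k\in\mathbb Z}$ in a single space. The type of the pair at $q^kp$ is the relative position of $C_{k+1}$ and $C_k$. An admissible type allows at most one jump in the sequence, and any two level structures give sequences that agree for large $|k|$.

If the sequence of $E$ is constant, that of $E'$ must therefore be the same constant. If $p=a_j$, the sequence of $E$ equals some $C_-$ for $k\le0$ and some $C_+\ne C_-$ for $k>0$. That of $E'$ must equal $C_-$ for $k\le n_j$ and $C_+$ for $k>n_j$, for some integer $n_j$. Every integer is possible. The singular point moves to $q^{n_j}a_j$, its coweight is still $\mu_j$, and the degree changes by $n_j\mu_j$. All the claims follow. ∎

The description on the orbits $q^{\mathbb Z}p$ does not use non-resonance. It shows that $E[\gamma]$ differs from $E$ at $\sum_j|n_j|$ points of $\mathbb C^*$, and that the relative positions there are bounded independently of $\gamma$.

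### 3.3 General modifications

Fix a non-degenerate invariant form $(\ ,\ )$ on $\mathfrak g$, and pair $\mathfrak g(K_p)$ with itself by
$$\langle\phi,\psi\rangle_p=\operatorname{res}_p(\phi,\psi)\frac{dx}{x}.$$
Let $\mathfrak l(E_p)$ be the Lie algebra of the stabilizer of $E_p$. Its annihilator $\mathfrak l(E_p)^\perp$ is its pro-nilpotent radical if $p=0,\infty$, and is $\mathfrak l(E_p)$ itself otherwise. Define
$$\mathfrak n(E)=\{\phi\in\mathfrak g(\mathbb C(x)):\ \phi\in\mathfrak l(E_p)^\perp\text{ for all }p\}.$$
Then $\mathfrak n(gE)=\operatorname{Ad}(g)\mathfrak n(E)$, and $\mathfrak n(E^v)=\operatorname{Lie}U_v$ is spanned by $\ell(v)$ root vectors.

**Lemma 3.5.** *For all $E'$ in a dense open subset of $H_a(E)$, we have $\mathfrak n(E')\subset\mathfrak n(E)$.*

*Proof.* For each $v$, the set $\{g:gE^v\in H_a(E)\}$ is a variety. By (B), the images of these countably many varieties cover $H_a(E)$, so one of them dominates it. By generic smoothness, every tangent vector at a general point $E'$ is induced by an element of $\mathfrak g(\mathbb C(x))$.

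Explicitly, for every finitely supported family $\xi_p\in\mathfrak l(E_p)$, there is a rational $\psi$ with $\psi-\xi_p\in\mathfrak l(E'_p)$ for all $p$. If $\phi\in\mathfrak n(E')$, the residue theorem gives
$$0=\sum_p\langle\phi,\psi\rangle_p=\sum_p\langle\phi,\xi_p\rangle_p.$$
The $\xi_p$ are arbitrary, so $\phi\in\mathfrak n(E)$. ∎

The next lemma is the only place where non-degeneracy enters.

**Lemma 3.6.** *Let $\mathcal S\subset G(\mathbb C(x))$ be such that $\mathcal SE$ is a dense subset of $H_a(E)$. Let $\mathfrak a\subset\mathfrak g(\mathbb C(x))$ be a finite-dimensional complex subspace that lies in every $\mathfrak l(E_p)$ and is stable under $\operatorname{Ad}(\mathcal S)$. Then $\mathfrak a$ takes values in the centre of $\mathfrak g$.*

*Proof.* Consider chains $E=E^{(0)},\dots,E^{(k)}$ with $E^{(i)}\in H_a(E^{(i-1)})$. They form an irreducible variety, in which the chains $E^{(i)}=A_1\cdots A_iE$ with $A_i\in\mathcal S$ are dense. For these chains we have $\mathfrak a\subset\mathfrak l(E^{(k)}_p)$. This condition is closed, so it holds for all chains.

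Fix a simple factor $\mathfrak s$ of $\mathfrak g$. Choose $p\in\{0,\infty,a_1,\dots,a_m\}$ at which the slope vector or coweight has a non-zero component in $\mathfrak s$. Let $\omega$ be $\dot w_0$, $\dot w_\infty$ or $(x-a_j)^{\mu_j}$ accordingly, and write $E_p=gP_p$. For every $u\in P_p$ there is a chain with $E_p^{(i)}=gu\omega^iP_p$. Hence
$$\operatorname{Ad}(P_p)\operatorname{Ad}(g^{-1})\mathfrak a\subset\bigcap_{k\ge0}\operatorname{Ad}(\omega^k)\operatorname{Lie}P_p\subset\mathfrak p(K_p).$$
Here $\mathfrak p$ is the parabolic subalgebra spanned by the weight spaces whose valuations are not increased by the translation powers of $\omega$. It does not contain $\mathfrak s$.

The group $P_p$ is Zariski dense in $G$ over $K_p$, so the $K_p$-span of the left side is an ideal of $\mathfrak g(K_p)$. This ideal does not contain $\mathfrak s(K_p)$. Its component in $\mathfrak s(K_p)$ is therefore zero, and so is that of $\mathfrak a$. ∎

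**Proposition 3.7.** *The map (2.2) is dominant for $v=1$. If $v\neq1$ and $\kappa(v)=0$, then $\dim\mathcal M_v(a)<d+r+\ell(v)$.*

*Proof.* By Lemma 3.5, a general $E'\in H_a(E^1)$ has $\mathfrak n(E')=0$. It also has degree zero, so it is equivalent to $E^1$. This proves the first claim.

If the inequality fails for $v$, then (2.2) is dominant. Let $\mathcal S$ consist of the $A\in\mathcal M_v(a)$ for which $AE^v$ lies in the open set of Lemma 3.5. For these $A$,
$$\operatorname{Ad}(A)\mathfrak n(E^v)=\mathfrak n(AE^v)\subset\mathfrak n(E^v).$$
By Lemma 3.6, $\mathfrak n(E^v)$ is central. Since it is spanned by root vectors, $\ell(v)=0$, and hence $v=1$. ∎

### 3.4 Proof of Theorem 3.1

**(a)** By (B) and Proposition 3.7, $\mathcal M(a)$ is a $T$-torsor over a dense open subset of $H_a(E^1)$. This gives the first sentence. Multiplication by $T$ preserves $\mathcal M(a)$ and multiplies both leading terms. By Lemma 2.1, a very general point of $\mathcal M(a)$ is therefore non-resonant.

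We now compute the corank of $d\chi$ at $A$. Represent a tangent vector by $\psi=\delta A\,A^{-1}$, and write
$$\psi=\xi_p+\operatorname{Ad}(A)\eta_p,\qquad \xi_p,\eta_p\in\operatorname{Lie}P_p,$$
with $\xi_p=0$ for almost all $p$. Every finitely supported family $(\xi_p)$ occurs, because (2.2) is a submersion for $v=1$. For $p=0,\infty$, the variation of $\chi_p$ is the class of the $\mathfrak t$-component of $\xi_p+\eta_p$ in $\mathfrak t/(1-w_p)\mathfrak t$.

Suppose a covector $(\zeta_0,\zeta_\infty)\in\mathfrak t^{w_0}\oplus\mathfrak t^{w_\infty}$ annihilates the image of $d\chi$. Taking $\psi\in\mathfrak t$ shows that it has the form $(\zeta,-\zeta)$. The value of such a covector on $\psi$ is
$$\sum_p\langle\zeta,\xi_p+\eta_p\rangle_p=\sum_p\langle\zeta-\operatorname{Ad}(A)\zeta,\ \xi_p\rangle_p .$$
On the left, the points of $\mathbb C^*$ contribute zero. The equality is the residue theorem for $(\operatorname{Ad}(A)\zeta,\psi)\,dx/x$. The expression vanishes for all $\psi$ exactly when $\zeta-\operatorname{Ad}(A)\zeta\in\mathfrak n(E^1)=0$.

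Any $\zeta\in\mathfrak t$ fixed by $\operatorname{Ad}(A)$ lies in $\mathfrak t^{w_0}\cap\mathfrak t^{w_\infty}$, by the uniqueness of leading terms. So the corank of $d\chi$ equals the dimension of the stabilizer of $A$ in $T$.

The general stabilizer of a torus action on an irreducible variety is the kernel of the action. By Lemma 3.6 with $\mathcal S=\mathcal M(a)$, this kernel has dimension $c$. The general fibre therefore has dimension
$$(d+r)-(r-c)-(r_0+r_\infty-c),$$
which is (3.1).

**(b)** The pair $(A,gE^1)$ has type $a'$. By Proposition 3.4, after renumbering, $gE^1=E^1[\gamma]$ for a unique $\gamma$. Since $gE^1$ has degree zero, (3.2) shows that $\gamma\in\Gamma$. The stabilizer of $E^1$ is $T$, so $\gamma$ determines $gT$.

**(c)** Fix $\gamma\in\Gamma$. For $v$ with $\kappa(v)=0$, let $Y_v$ be the set of pairs $(A,g)$ such that:

- $A\in\mathcal M(a)$ and $A^g\in\mathcal M_v(q^na)$;
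- $gE^v$ is in positions $z_0$ and $z_\infty$ relative to $E^1$ at $0$ and $\infty$.

The poles of $g$ and $g^{-1}$ have fixed positions and bounded orders, so $Y_v$ is a constructible set of finite dimension. For non-resonant $A$, the conditions say that $gE^v=E^1[\gamma]$. By (B) and (3.2), each non-resonant $A$ lies in the image of exactly one $Y_v$, and the fibre over it has dimension $r+\ell(v)$.

Suppose that $Y_v$ dominates $\mathcal M(a)$ for some $v\ne1$. Then it contains an irreducible subvariety $Y$ that dominates $\mathcal M(a)$ and has
$$\dim Y=(d+r)+(r+\ell(v)).$$
Map $Y$ to $\mathcal M_v(q^na)$ by $(A,g)\mapsto A^g$. At a very general point of $Y$, the pair $(A^g,E^v)$ is non-resonant. Any $(A_1,g_1)$ in the same fibre has $g_1^{-1}E^1=E^v[\gamma^{-1}]$, the modification being taken for this pair. Hence $g_1\in Tg$, and the fibre has dimension at most $r$. Proposition 3.7 now gives
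$$\dim Y\le\dim\mathcal M_v(q^na)+r<d+2r+\ell(v),$$
which is a contradiction.

There are only countably many $v$, so $Y_1$ dominates $\mathcal M(a)$ and its image contains a dense open set. By (b), $Y_1$ defines a constructible correspondence between the quotients by $T$ that is single-valued at very general points. In characteristic zero, such a correspondence is a rational map.

This map is injective at very general points, since $E^1[\gamma][\gamma^{-1}]=E^1$. The two quotients have the same dimension, so it is birational. The composition law follows from $E[\gamma][\gamma']=E[\gamma\gamma']$.

**(d)** The translations in $Z(w_p)$ form the lattice $X^{w_p}$, which has rank $r_p$ and finite index in $Z(w_p)$. It contains the central cocharacters, whose image in $\pi_1(G)$ has the full rank $c$. The condition defining $\Gamma$ therefore lowers the rank by $c$. Finally, $b^{x^\lambda}=q^{-\lambda}b$ for $b\in\dot wT$ and $\lambda\in X^w$. ∎

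### 3.5 Proof of Theorem 3.2

Let $\gamma=(x^{\lambda_0},x^{\lambda_\infty},n)$ and $L=1+|\gamma|$. All implied constants are independent of $\gamma$. We use repeatedly that polynomials of degree $k$ in a tuple $f$, with complex coefficients, have joint degree at most $k\,h(f)$.

The generic point $A$ is non-resonant. By Theorem 3.1(c), some $g$ defined over $\overline{\mathbb F}$ satisfies $gE^1=E^1[\gamma]$. We construct an element of $gT$ over $\mathbb F$ with degree $O(L^2)$.

*Step 1: formal solutions.* The series $\hat g_0$ and $\hat g_\infty$ of Proposition 3.3 are unique, so they are defined over $\mathbb F$. Since $\sigma(\hat g_0)=A\hat g_0b^{-1}$, each entry $\sum c_kx^k$ of $\hat g_0$ or $\hat g_0^{-1}$ satisfies a scalar linear $q$-difference equation over $\mathbb F(x)$. Its coefficients therefore obey a recurrence
$$Q_0(q^k)c_k+Q_1(q^k)c_{k-1}+\dots+Q_s(q^k)c_{k-s}=0,$$
where the $Q_i$ are fixed polynomials over $\mathbb C[y]$ and $Q_0\neq0$. As $q$ is not a root of unity, $Q_0(q^k)\ne0$ for large $k$. Each further coefficient multiplies the common denominator by $Q_0(q^k)$, whose degree in $y$ is bounded. So the first $k$ coefficients of $\hat g_0^{\pm1}$ have joint degree $O(k)$. The same holds at $\infty$.

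*Step 2: a linear system.* The columns of $g$ form a basis of the space of rational $V$-valued functions $f$ with
$$f\in E^1[\gamma]_p\cdot(V\otimes O_p)\quad\text{for all }p.$$
Such an $f$ has a known denominator in $\mathbb C[x]$ and $O(L)$ unknown coefficients.

At $0$, the condition is that $x^{-\lambda_0}\hat g_0^{-1}f$ be regular. This gives $O(L)$ linear equations, each with coefficients of degree $O(L)$ by Step 1. The same holds at $\infty$.

At each of the $O(L)$ modified points of $\mathbb C^*$, the coset $E^1[\gamma]_p$ is represented by a product of $O(L)$ matrices $A(q^ix)^{\pm1}$, only one of which is singular at $p$. Each such point contributes $O(1)$ equations of degree $O(L)$.

By Cramer's rule, the solution space has a basis over $\mathbb F$ whose matrix $S(x)$ satisfies $h(S)=O(L^2)$.

*Step 3: normalization.* Fix $\xi\in\mathbb C^*$ outside the orbits $q^{\mathbb Z}a_j$. Then
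$$g_1(x)=S(x)S(\xi)^{-1}=g(x)g(\xi)^{-1}$$
lies in $G(\mathbb F(x))$ and has degree $O(L^2)$. Its determinant has zeros and poles only at constant points and equals $1$ at $\xi$, so it lies in $\mathbb C(x)$. Hence $g_1^{-1}$ also has degree $O(L^2)$. By Step 1, the same bound holds for
$$k_0=\big(g_1^{-1}\hat g_0x^{\lambda_0}\big)(0)\in g(\xi)B,\qquad k_\infty=\big(g_1^{-1}\hat g_\infty x^{\lambda_\infty}\big)(\infty)\in g(\xi)B^-.$$

Take the Gauss decomposition $k_\infty^{-1}k_0=b^-u$, with $b^-\in B^-$ and $u\in B$ unipotent. The factor $u$ is a fixed regular function on the big cell $B^-B$, so it has degree $O(L^2)$. Moreover,
$$k_0u^{-1}=k_\infty b^-\in g(\xi)B\cap g(\xi)B^-=g(\xi)T.$$
Thus $g_2=g_1k_0u^{-1}$ lies in $gT$, and both $g_2$ and $g_2^{-1}$ have degree $O(L^2)$. So does $A^{g_2}$. ∎

## 4 $q$-Painlevé equations

### 4.1 The quadratic $2\times2$ problems

Take $G=\mathrm{GL}_2$ and $\mu_j=(1,0)$ for all $j$. The formal solutions listed in [21] define flags at $0$ and $\infty$, which are transverse for general $A$. A constant gauge transformation then places $A$ in $\mathcal M(a)$, with the data of Table 1. Both sides have five parameters for fixed $a$, so this identifies each family birationally with $\mathcal M(a)/T$.

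**Table 1.** The six linear problems of [21]. In every row $d=4$, so (3.1) gives order two.

| Equation | $w_0$ | $w_\infty$ | $m$ | rank of $\Lambda$ | $\Gamma/\Lambda$ |
|---|---|---|---|---|---|
| $q$-$\mathrm P(A_7^{(1)})$ | $x^{(0,3)}$ | $x^{(2,1)}$ | 0 | 3 | $1$ |
| $q$-$\mathrm P(A_7^{(1)\prime})$ | $x^{(0,2)}$ | $x^{(2,0)}$ | 0 | 3 | $1$ |
| $q$-$\mathrm P(A_6^{(1)})$ | $x^{(0,2)}$ | $x^{(2,1)}$ | 1 | 4 | $1$ |
| $q$-$\mathrm P(A_5^{(1)})$ | $x^{(0,1)}$ | $x^{(2,1)}$ | 2 | 5 | $1$ |
| $q$-$\mathrm P(A_4^{(1)})$ | $1$ | $x^{(2,1)}$ | 3 | 6 | $S_2$ |
| $q$-$\mathrm P(A_3^{(1)})$ | $1$ | $x^{(2,2)}$ | 4 | 7 | $S_2\times S_2$ |

The ranks agree with [21]. Theorem 3.1(b) adds that these lattices, together with the permutations of exponents and zeros, give all the connection preserving deformations. This answers Ormerod's question for the last three linear problems, whose affine Weyl groups of Bäcklund transformations have types $(A_2+A_1)^{(1)}$, $A_4^{(1)}$ and $D_5^{(1)}$ [24].

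Say that a Bäcklund transformation *lifts* if, for very general $A$, it is induced by a rational gauge transformation that preserves the family.

**Corollary 4.1.** *For the linear problems of $q$-$\mathrm P(A_5^{(1)})$, $q$-$\mathrm P(A_4^{(1)})$ and $q$-$\mathrm P(A_3^{(1)})$ in Table 1, the Bäcklund transformations that lift form a subgroup of index at least $6$, $10$ and $20$, respectively, in the affine Weyl group.*

*Proof.* By Theorem 3.1(b), a lift is given at each very general point by an element of $\Gamma\rtimes S_m$. This group is countable, so a single element serves on a dense set, and hence identically. The transformations that lift therefore form a quotient of a subgroup of $\Gamma\rtimes S_m$. They contain an abelian subgroup of index at most $m!\,|\Gamma/\Lambda|$, which is $2$, $12$ and $96$ in the three cases.

An abelian subgroup of finite index in an affine Weyl group centralizes a sublattice of finite index, so it consists of translations. Its index is then at least the order of the finite Weyl group, which is $12$, $120$ and $1920$. Dividing gives the bounds. ∎

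For these linear problems, an operation other than a rational gauge transformation is therefore necessary. The $q$-middle convolution used in [25] is such an operation.

### 4.2 Determinants of degree five

Keep $G=\mathrm{GL}_2$, and take $w_0=1$ and five simple zeros. If the slopes at $\infty$ are both $5/2$, then $\ell(w_\infty)=0$ and $r_\infty=1$, and (3.1) equals $4$. Otherwise the slopes are distinct integers with sum $5$, and (3.1) equals $3+\ell(w_\infty)\ge4$. So these families have order at least four. Adding one generic zero to the Jimbo–Sakai problem gives no second order equation, which accounts for the gap noted in [21].

### 4.3 Fractional slopes and exceptional groups

Let $G=\mathrm{GL}_N$ with $N\ge2$, and let $\omega$ be the element of length zero with $\omega^N=x$. Take $w_0=1$ and $w_\infty=\omega^k$, where $k\geq1$ is coprime to $N$, and take $k$ simple zeros. An element of $Z(w_\infty)$ fixes the barycentre of the alcove, so $Z(w_\infty)=\langle\omega\rangle$. Hence $\Gamma\cong\widetilde W\times\mathbb Z^k$, and the order is $(N-1)(k-1)$. This is the setting of Kajiwara, Noumi and Yamada [16]. Theorem 3.1(b) shows that, up to renumbering the zeros, there are no further connection preserving deformations.

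Now let $G$ be simple and simply connected, with dual Coxeter number $h^\vee$. Take $w_0=w_\infty=1$ and one singular point, whose coweight is the coroot of the highest root. Then $\Gamma=\widetilde W\times\widetilde W\times\mathbb Z$, and the order is $2(h^\vee-1-r)$. For $G_2,F_4,E_6,E_7,E_8$ we obtain systems of order $2,8,10,20,42$. Each has two commuting affine Weyl groups of symmetries, a Lax pair for every translation, and zero algebraic entropy.

## 5 Conclusion and discussion

The lattices of [21] are instances of one group, determined by the centralizers of the local types at $0$ and $\infty$ and by the number of finite singular points. For every reductive structure group and all slopes, this group acts birationally and accounts for every connection preserving deformation of a non-resonant system.

Three questions are not settled here. First, we have not treated repeated or resonant exponents, so the linear problems with scalar leading coefficient that occur for the exceptional $q$-Painlevé equations are not covered. Second, Theorem 3.2 is only an upper bound. Some directions have bounded degree, such as $(w_0,w_\infty,1,\dots,1)\in\Gamma$, which sends $A(x)$ to $A(x/q)$. We have not determined in general which directions grow exactly quadratically. Third, Corollary 4.1 concerns three particular linear problems, and does not exclude a lift of all Bäcklund transformations to a different Lax pair.
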